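\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ds}{\mathrm{D}^{\mathrm{sg}}}
\DeclareMathOperator{\dx}{dx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}

\title[A short proof of Takahashi's theorem on uniform dominance]
{A short proof of Takahashi's theorem on\\ uniform dominance and Orlov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m,k)$ be a noetherian local ring of depth $t$. Takahashi proved that
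$R$ is uniformly dominant if $\Omega^tk$ or $\Omega^{t+1}k$ is a direct summand
of a direct sum of copies of $\Omega^{t+2}k$, and deduced bounds on the Orlov
spectrum of the singularity category. We give a one-page proof of this
criterion that uses only truncations of two minimal free resolutions. The proof
applies whenever a syzygy of $k$ is a summand of a sum of higher syzygies. Under
Takahashi's hypotheses it bounds the dominant index by $t+1$; his bounds are
exponential in the embedding dimension when $t>0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a commutative noetherian local ring of depth $t$,
modules are finitely generated, and $\Omega^nM$ is the $n$th syzygy in a minimal
free resolution of $M$. The singularity category $\Ds(R)$ is the Verdier
quotient of the bounded derived category $\Db(R)$ by the perfect complexes.

For $X\in\Ds(R)$, put $\langle X\rangle_0=0$, and let $\langle X\rangle_1$
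consist of the summands of finite direct sums of shifts of $X$. Let
$\langle X\rangle_{n+1}$ consist of the summands of objects $Y$ that fit into an
exact triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle X\rangle_n$ and
$Y''\in\langle X\rangle_1$. The \emph{generation time} of $X$ is the infimum of
the integers $n\ge-1$ with $\langle X\rangle_{n+1}=\Ds(R)$. The finite
generation times form the \emph{Orlov spectrum}, whose supremum is the
\emph{ultimate dimension}. The \emph{dominant index} of $R$ is
\[
\dx(R)=\inf\{\,n\ge-1 \mid k\in\langle X\rangle_{n+1}
\text{ for every } 0\ne X\in\Ds(R)\,\},
\]
and $R$ is \emph{uniformly dominant} if $\dx(R)<\infty$. Finally, $\ann\Ds(R)$
is the ideal of those elements of $R$ that act as zero on every object of
$\Ds(R)$.

The following is the main theorem of \cite{T}. It extends a theorem of Ballard,
Favero and Katzarkov \cite{BFK} on hypersurfaces.

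\begin{thm}[Takahashi {\cite[Theorem 1.2]{T}}]\label{thm:T}
Put $s=1$ if $t=0$, and $s=2^{\edim R}$ if $t>0$.
\begin{enumerate}
\item If $\Omega^{t+1}k$ (resp.\ $\Omega^tk$) is a direct summand of a finite
direct sum of copies of $\Omega^{t+2}k$, then $R$ is uniformly dominant, and
$\dx(R)$ is at most $s(2t+3)-1$ (resp.\ $s(2t+4)-1$).
\item Suppose that $R$ is excellent, equicharacteristic and uniformly dominant,
and has an isolated singularity. Let $J\subseteq\ann\Ds(R)$ be an $\m$-primary
ideal, minimally generated by $m$ elements, and let $l$ be the Loewy length of
$R/J$. Then every nonzero object of $\Ds(R)$ has generation time at most
\[
(\dx(R)+1)(m-t+1)\,l-1 .
\]
In particular, the Orlov spectrum of $\Ds(R)$ is finite, and the ultimate
dimension is at most this number.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
The difficulty lies in part (1). Its proof in \cite[Sections 3 and 4]{T} first
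develops a generation theorem using transposes, cosyzygies, $n$-torsionfree
modules and Auslander--Bridger approximations. It then reduces to modules that
are locally free on the punctured spectrum, which costs the factor
$2^{\edim R}$. The hypothesis on $\Omega^tk$ needs a further argument, modulo a
regular sequence and then modulo the socle. Part (2) is deduced from a theorem
of Liu \cite[Theorem 1.3]{Liu}.

Better bounds have since been found for particular classes of rings. For a
complete Cohen--Macaulay ring of dimension $d$ with infinite residue field,
Kobayashi and Takahashi \cite[Theorem 1.2]{KT} prove $\dx(R)\le d+1$ if $R$ is
Burch, and $\dx(R)\le d$ if $\m$ is quasi-decomposable; their Section~6 has more
general versions. Kobayashi and Mifune \cite{KM} give a short proof that
$\dx(R)\le\edim R$ for Golod rings, using a formality criterion and a theorem of
Lescot on Golod modules. These results start from structural assumptions on
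$R$. We know of no proof of Theorem~\ref{thm:T}(1), under its stated hypotheses
on syzygies, other than the original one.

\subsection*{What is new}
We give a short direct proof of a stronger statement.

\begin{thm}\label{thm:main}
Let $0\le i<n$. Suppose that $\Omega^ik$ is a direct summand of a finite direct
sum of copies of the modules $R,\ \Omega^{i+1}k,\ \dots,\ \Omega^nk$. Then
$\dx(R)\le n-1$.
\end{thm}

Taking $n=t+2$ and $i\in\{t,t+1\}$ gives
\begin{equation}\label{eq:bound}
\dx(R)\le t+1
\end{equation}
under either hypothesis of Theorem~\ref{thm:T}(1). Since
$t+1<2t+2\le s(2t+3)-1$, this contains Theorem~\ref{thm:T}(1).

The proof, in Section~\ref{sec:main}, uses only the formal facts listed in
Section~\ref{sec:conv}. It treats the two hypotheses together, makes no
reductions, and never mentions depth. In Section~\ref{sec:orlov} we prove
Theorem~\ref{thm:T}(2). That argument is not new: it is the Koszul complex
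argument of Dao--Takahashi \cite{DT} and Liu \cite{Liu}, included so that the
whole theorem is proved here. Section~\ref{sec:comp}, which is not needed for
the proof, shows that \eqref{eq:bound} is attained for every $t$ and records
some consequences.

\section{Conventions}\label{sec:conv}

Complexes are indexed homologically, $C[1]_j=C_{j-1}$, and $\otimes$ is the
ordinary tensor product of complexes over $R$. Tensoring with a bounded complex
of free modules preserves quasi-isomorphisms, so it defines an exact functor on
$\Db(R)$. We use the following standard facts.

\smallskip
\noindent\textbf{(a)} If $C$ is concentrated in negative degrees, then
$\Hom_{\Db(R)}(k,C)=0$.

\smallskip
\noindent\textbf{(b)} Let $F$ be a minimal free resolution of a module $M$. For
$n\ge1$ let $F_{<n}$ be the subcomplex $F_{n-1}\to\dots\to F_0$. The inclusion
$\Omega^nM\subseteq F_{n-1}$ and the augmentation give an exact triangle
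\[
(\Omega^nM)[n-1]\longrightarrow F_{<n}\longrightarrow M
\xrightarrow{\ \delta_n\ }(\Omega^nM)[n]
\]
in $\Db(R)$. Thus $\delta_n$ becomes an isomorphism in $\Ds(R)$. We put
$\delta_0=\mathrm{id}_M$. Truncating a free resolution of a complex in the same
way shows that every object of $\Ds(R)$ is isomorphic to a shift of a module. If
the object is nonzero, the module has infinite projective dimension.

\smallskip
\noindent\textbf{(c)} An extension of an object of $\langle X\rangle_a$ by an
object of $\langle X\rangle_b$ lies in $\langle X\rangle_{a+b}$, by the
octahedral axiom; see \cite[Section 2.2]{BV}. Hence $Y\in\langle X\rangle_a$
implies $\langle Y\rangle_b\subseteq\langle X\rangle_{ab}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In a minimal free resolution $F$ of $M$, the differential kills the socle, so
the socle of $F_1$ lies in $\Omega^2M$. Hence every homomorphism $k\to R$
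factors through $\Omega^2M$, provided $F_1\neq0$. The following lemma is the
same observation with $R$ replaced by a perfect complex.

\begin{lem}\label{lem:lift}
Let $M$ be a module of infinite projective dimension, and let $P$ be a bounded
complex of free modules. There are a syzygy $N$ of $M$ and a homomorphism
$u\colon N\to R$ with $u(N)\subseteq\m$ such that every morphism
$g\colon k\to P$ in $\Db(R)$ factors through
$u\otimes P\colon N\otimes P\to P$.
\end{lem}

\begin{proof}
Choose $r\ge1$ with $P_j=0$ for all $j\ge r$. Let $F$ be a minimal free
resolution of $M$. Put $N=\Omega^{r+1}M$ and $Q=F_{<r+1}[-r]$, so that the top
term of $Q$ is $Q_0=F_r$. By (b) there is an exact triangle
\begin{equation}\label{eq:tri}
N\longrightarrow Q\longrightarrow M[-r]\longrightarrow N[1].
\end{equation}
Since $F_r\ne0$, we can choose a surjection $F_r\to R$. As $Q_1=0$, it defines a
chain map $\pi\colon Q\to R$. Let $u$ be the restriction of $\pi$ to $N$. Then
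$u(N)\subseteq\m$, because $N\subseteq\m F_r$.

By minimality, $Q\otimes k$ has zero differential. So the surjection
$\pi\otimes k\colon Q\otimes k\to k$ has a section
$\sigma\colon k\to Q\otimes k$ that is a chain map. Given $g$, the naturality of
$\pi\otimes-$ yields a commutative square in $\Db(R)$:
\[
\begin{CD}
Q\otimes k @>{Q\otimes g}>> Q\otimes P\\
@V{\pi\otimes k}VV @VV{\pi\otimes P}V\\
k @>{g}>> P.
\end{CD}
\]
Hence $g'=(Q\otimes g)\sigma\colon k\to Q\otimes P$ satisfies
$(\pi\otimes P)g'=g$.

Now tensor \eqref{eq:tri} with $P$. By the choice of $r$, the complex
$M[-r]\otimes P$ is concentrated in negative degrees, so every morphism from $k$
to it is zero, by (a). Therefore $g'$ lifts to a morphism
$h\colon k\to N\otimes P$, and $(u\otimes P)h=(\pi\otimes P)g'=g$.
\end{proof}

We apply the lemma to a truncated resolution of $k$.

\begin{prop}\label{prop:factor}
Let $0\le i<n$ and $0\ne X\in\Ds(R)$. Every morphism
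$f\colon k\to(\Omega^nk)[i]$ in $\Db(R)$ factors through a complex whose image
in $\Ds(R)$ lies in $\langle X\rangle_n$.
\end{prop}

\begin{proof}
By (b) we may assume that $X$ is a module $M$ of infinite projective dimension.
Let $G$ be a minimal free resolution of $k$. Put $c=i-n+1\le0$ and
$P=G_{<n}[c]$. Shifting and rotating the triangle in (b) gives an exact triangle
\[
k[c-1]\longrightarrow(\Omega^nk)[i]\xrightarrow{\ \iota\ }P
\xrightarrow{\ \varepsilon\ }k[c],
\]
in which $\varepsilon$ is a chain map. Take $u\colon N\to R$ as in
Lemma~\ref{lem:lift}, and write $\iota f=(u\otimes P)h$ with
$h\colon k\to N\otimes P$.

The chain map $u\otimes P$ has image in $\m P$, so
$\varepsilon\circ(u\otimes P)=0$. Hence $u\otimes P=\iota v$ for some morphism
$v\colon N\otimes P\to(\Omega^nk)[i]$. Then $\iota(f-vh)=0$, so $f-vh$ factors
through a morphism $k\to k[c-1]$. That morphism is zero by (a), since $c-1<0$.
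Thus $f=vh$ factors through $N\otimes P$.

The complex $N\otimes P$ has at most $n$ nonzero terms, each a finite direct sum
of copies of $N$. Filtering it by its terms shows that it lies in
$\langle N\rangle_n$, and $\langle N\rangle_n=\langle M\rangle_n$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\colon\Omega^ik\to\bigoplus_jL_j$ be a split injection into a finite
direct sum, where each $L_j$ is one of $R,\Omega^{i+1}k,\dots,\Omega^nk$. The
composite
\[
\varphi\colon\ k\xrightarrow{\ \delta_i\ }(\Omega^ik)[i]
\xrightarrow{\ \alpha[i]\ }\bigoplus\nolimits_jL_j[i]
\]
is a morphism in $\Db(R)$, and by (b) it becomes a split monomorphism in
$\Ds(R)$.

Let $0\ne X\in\Ds(R)$. Each component $k\to L_j[i]$ of $\varphi$ factors in
$\Ds(R)$ through an object $W_j\in\langle X\rangle_n$: take $W_j=0$ if $L_j=R$,
and use Proposition~\ref{prop:factor} otherwise. So the split monomorphism
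$\varphi$ factors through $\bigoplus_jW_j$. Hence $k$ is a direct summand of
$\bigoplus_jW_j$ in $\Ds(R)$, and $k\in\langle X\rangle_n$.
\end{proof}

This proves \eqref{eq:bound}, and with it Theorem~\ref{thm:T}(1).

\section{Proof of Theorem \ref{thm:T}(2)}\label{sec:orlov}

We use only that $R$ is uniformly dominant and that $J=(x_1,\dots,x_m)$ is an
$\m$-primary ideal contained in $\ann\Ds(R)$. If $\Ds(R)=0$, then $\dx(R)=-1$
and the Orlov spectrum is $\{-1\}$, as required. So assume $\Ds(R)\ne0$.
Following \cite{DT,Liu}, we first show that
\begin{equation}\label{eq:k}
\Ds(R)=\langle k\rangle_{(m-t+1)l}.
\end{equation}

By (b), a nonzero object of $\Ds(R)$ is, up to shift, a nonzero module $M$.
Replacing $M$ by $\Omega^tM$, we may assume $\depth M\ge t$, by the depth lemma.
Let $K^{(j)}$ be the Koszul complex of $x_1,\dots,x_j$ on $M$. Thus $K^{(0)}=M$,
and $K^{(j)}$ is the cone of multiplication by $x_j$ on $K^{(j-1)}$. This
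multiplication is zero in $\Ds(R)$, so $K^{(j-1)}$ is a summand of $K^{(j)}$
there. Hence $M$ is a summand of $K=K^{(m)}$ in $\Ds(R)$.

The Koszul homology $H_p(K)$ is killed by $J$ and, as $J$ is $\m$-primary,
vanishes unless $0\le p\le m-\depth M$; see
\cite[Proposition 1.6.5 and Theorem 1.6.17]{BH}. So $K$ has at most $m-t+1$
nonzero homology modules. Each is killed by $\m^l$, so its $\m$-adic filtration
places it in $\langle k\rangle_l$. Since $K$ is an iterated extension of shifts
of its homology modules, (c) gives $K\in\langle k\rangle_{(m-t+1)l}$. This
proves \eqref{eq:k}.

If $X\ne0$, then $k\in\langle X\rangle_{\dx(R)+1}$. So \eqref{eq:k} and (c) give
\[
\Ds(R)=\langle X\rangle_{(\dx(R)+1)(m-t+1)l},
\]
which is the asserted bound on the generation time of $X$. The zero object does
not generate $\Ds(R)$, so the bound holds for every element of the Orlov
spectrum. \qed

\section{Sharpness and consequences}\label{sec:comp}

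A singular hypersurface satisfies $\Omega^tk\cong\Omega^{t+2}k$ (see
\cite[Section 5.1]{Av}), so \eqref{eq:bound} applies to it. The next example
shows that, under the hypothesis on $\Omega^tk$, this bound cannot be improved
for any $t$. We do not claim that it is optimal under the hypothesis on
$\Omega^{t+1}k$; compare the bound of \cite{KT} for quasi-decomposable $\m$.

\begin{ex}
Let $S=k[\![x,y_1,\dots,y_t]\!]$ and $R=S/(x^4)$. We show that $\dx(R)=t+1$.

We use two known results. First, over a Gorenstein local ring of dimension $t$,
the natural map $\Ext^j_R(L,L')\to\Hom_{\Ds(R)}(L,L'[j])$ is bijective for
nonzero modules $L,L'$ and $j>t-\depth L$ \cite[Section 6.3]{Bu}. Second, call a
morphism an \emph{$M$-ghost} if $\Hom_{\Ds(R)}(M[j],-)$ sends it to zero for all
$j$. The ghost lemma says that a composite of $n$ such morphisms is zero if its
source lies in $\langle M\rangle_n$; see \cite[Lemma 4.11]{Ro}.

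Let $M=R/(x^2)$. This module has depth $t$, and its minimal free resolution is
$F=(\cdots\xrightarrow{x^2}R\xrightarrow{x^2}R)$. Thus $M[1]\cong M\ne0$ in
$\Ds(R)$. A class $\xi\in\Ext^1_R(k,k)$ is represented by an exact sequence
$0\to k\to E\to k\to0$, and $\m^2E=0$. So $\Hom_R(F,E)$ has zero differential,
and the connecting map $\Ext^1_R(M,k)\to\Ext^2_R(M,k)$ induced by $\xi$
vanishes. By the first result and the isomorphism $M[1]\cong M$, the morphism
$\xi\colon k\to k[1]$ and all its shifts are $M$-ghosts.

The algebra $\Ext_S^*(k,k)$ is an exterior algebra on $t+1$ classes of degree
one. These classes come from $\Ext^1_R(k,k)$, because $x^4$ kills every
$S$-module of length two. Hence some product of $t+1$ elements of
$\Ext^1_R(k,k)$ is nonzero in $\Ext^{t+1}_R(k,k)$. By the first result it stays
nonzero in $\Ds(R)$. The ghost lemma gives $k\notin\langle M\rangle_{t+1}$, so
$\dx(R)\ge t+1$. Equality follows from \eqref{eq:bound}.
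\end{ex}

\begin{rem}
Under either hypothesis of Theorem~\ref{thm:T}(1), and with $J$ as in
Section~\ref{sec:orlov}, every nonzero object of $\Ds(R)$ has generation time at
most
\[
(t+2)(m-t+1)\,l-1.
\]
For the isolated hypersurface singularities of dimension $d$ treated in
\cite{BFK}, one can take for $J$ the Jacobian ideal, so that $t=d$ and
$m\le d+1$. This gives exactly the bound $2(d+2)l-1$ of \cite{BFK}.
\end{rem}

\begin{rem}
Cuong and Kobayashi \cite{CK} study the rings for which $\Omega^ak$ is a direct
summand of $\Omega^bk$ for some $a\ne b$. They show that then $a<b$ or $R$ is a
hypersurface, and they suggest that such rings are likely to be Tor-friendly. By
Theorem~\ref{thm:main}, all these rings are uniformly dominant. They are
therefore dominant, and hence Tor-friendly by \cite{Tdom}.
\end{rem}

\begin{rem}
Let $R$ be a singular Golod ring with $e=\edim R$. Let $h_j$ be the dimension of
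the $j$th Koszul homology of $R$ on a minimal generating set of $\m$. By
\cite[Theorem 1.1]{CDEKPU},
\[
\Omega^{e+1}k\cong\bigoplus_{j=0}^{e-1}(\Omega^jk)^{\oplus h_{e-j}}.
\]
Since $h_1\ne0$, Theorem~\ref{thm:main} applies with $i=e-1$ and $n=e+1$. It
gives $\dx(R)\le e$, which is the theorem of Kobayashi and Mifune \cite{KM}.
\end{rem}

\subsection*{Sources of ideas}
Locating $k$ in the tensor product of a syzygy with a perfect complex, and then
counting terms, is also the strategy of \cite{KM}, where that complex is the
Koszul complex; see \cite{BFK} for hypersurfaces. Lemma~\ref{lem:lift} was
suggested by Lescot's work on Bass series \cite{Le} and by the description of
the stable cohomology of $k$ in \cite{AV}. No result of these papers is used in
Sections \ref{sec:main} and \ref{sec:orlov}.

\end{document}
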